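\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\tpa}{\overline{\partial}}
\newcommand{\ang}{\slashed{\partial}}
\newcommand{\B}{\underline{L}}
\newcommand{\ts}{\tilde t}
\newcommand{\rs}{\tilde r}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[The weak null condition on Kerr: a short proof]{A short proof of global existence under the weak null condition on Kerr backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

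\begin{abstract}
We give a short proof of the theorem of Lindblad and Tohaneanu on global existence and decay for a semilinear system with the weak null condition on slowly rotating Kerr backgrounds. Beyond the local theory, the only result on Kerr that we quote is the linear local energy estimate. The iteration in the original proof is replaced by one weighted $L^\infty$ estimate for the linear equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In $\R^{1+3}$, the fate of small solutions to
\[
\Box\phi=Q[\pa\phi,\pa\phi]
\]
depends on the algebraic structure of the quadratic form $Q$. John \cite{J81} found blow-up for $Q=(\pa_t\phi)^2$, whereas Christodoulou \cite{Ch} and Klainerman \cite{K} proved global existence under the null condition. Einstein's equations in wave coordinates violate that condition. Lindblad and Rodnianski \cite{LR1} isolated a weak null condition which these equations do satisfy, and built on it a new proof \cite{LR2} of the stability of Minkowski space \cite{CK}. Further results on the weak null condition near flat space can be found in \cite{L17,Keir,MS,DMMY}.

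On black hole backgrounds, nonlinear results rest on energy and local energy estimates for the linear equation; see \cite{MMTT,TT,AB,DRS}. Equations with the null condition on Kerr were solved globally by Luk \cite{Luk}, and later in \cite{DHRT,H1}. Certain quasilinear equations were treated in \cite{LT1,LT2}. For the stability of the Kerr family itself we refer to \cite{KSz,GKS,H2,Sz}.

Lindblad and Tohaneanu \cite{LT} proved global existence and decay on slowly rotating Kerr for a system modelled on the semilinear part of Einstein's equations in wave coordinates. The purpose of this paper is to give a simpler proof of their theorem.

\subsubsection{The semilinear model}
The unknown is an array of scalar functions $\phi_{\mu\nu}$, $0\le\mu,\nu\le3$, and the Cauchy problem is
\begin{equation}\label{model}
\Box_K\phi_{\mu\nu}=P[\pa_\mu\phi,\pa_\nu\phi]+Q_{\mu\nu}[\pa\phi,\pa\phi],
\qquad \phi|_{\ts=0}=\phi_0,\qquad \tilde T\phi|_{\ts=0}=\phi_1 .
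\end{equation}
The operator $\Box_K$ is the scalar wave operator of a Kerr metric with $|a|\ll M$, the function $\ts$ is a time function that is regular across the horizon, and $\tilde T$ is a smooth timelike vector field. The $Q_{\mu\nu}$ are null forms, and
\[
P[\phi,\psi]=P^{\alpha\beta\gamma\delta}\phi_{\alpha\beta}\psi_{\gamma\delta}
\]
does not involve the components $\phi_{\B\B}$ and $\psi_{\B\B}$, where $\B$ is the incoming null direction. The remaining components $\phi_{TU}$, in which $T$ is tangent to the outgoing cones, are called good. Section~\ref{sec:kerr} gives the precise definitions.

\subsubsection{Statement of the results}
Below, $\rs$ is a radial coordinate that equals the tortoise coordinate far from the black hole. The notation $\phi_{\le k}$ stands for $\phi$ together with its derivatives along translations, rotations and scaling, up to weighted order $k$.

\begin{theorem}\label{main}
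Assume \eqref{assP} and \eqref{assQ}. Fix $R_0>r_e$ and $N\ge176$, and let $m=85$. There is $\epsilon_0>0$ with the following property. If $\phi_0,\phi_1$ are smooth, supported in $\rs\le R_0$, and
\[
\epsilon:=\|(\phi_0,\phi_1)\|_{H^{N+1}\times H^N}\le\epsilon_0,
\]
then \eqref{model} has a global smooth solution. With $\Lambda=\log\big(2+\la\ts\ra/\la\ts-\rs\ra\big)$, it satisfies
\begin{equation}\label{mainbounds}
|\phi_{\le N-m}|\lesssim\frac{\epsilon\Lambda}{\la\ts\ra},\qquad
|\pa\phi_{\le N-m}|\lesssim\frac{\epsilon\Lambda}{r\la\ts-\rs\ra},\qquad
|(\pa\phi_{TU})_{\le N-m}|\lesssim\frac{\epsilon}{r\la\ts-\rs\ra}.
\end{equation}
\end{theorem}

On the support of $\phi$ we have $\Lambda\lesssim(\la\ts\ra/\la\ts-\rs\ra)^\delta$ for every $\delta>0$. The three quantities in \eqref{mainbounds} are therefore bounded by constant multiples of
\[
\frac{\epsilon}{\la\ts-\rs\ra^{\delta}\la\ts\ra^{1-\delta}},\qquad
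\frac{\epsilon\la\ts\ra^\delta}{r\la\ts-\rs\ra^{1+\delta}},\qquad
\frac{\epsilon}{r\la\ts-\rs\ra^{1-\delta}},
\]
and $\epsilon_0$ does not depend on $\delta$. This is the conclusion of \cite[Theorem 1]{LT}. (We refer to the arXiv version, and read the factor $\ts^\delta$ there as $\la\ts\ra^\delta$.) We have not tried to optimize $m$.

\subsubsection{Structure of the proof}
In this outline we drop the tildes. The proof is organized around a linear estimate, Theorem~\ref{linear}: a source of size $r^{-2}\la t-r\ra^{-5/4}$ produces a wave that obeys the first two bounds in \eqref{mainbounds}, with a fixed loss of derivatives. It then remains to show that the nonlinearity has this size.

The top order energy may grow like a small power of $t$, so it gives only weak pointwise bounds. The main observation is that these weak bounds already allow us to integrate the equation for the good components along outgoing rays. The integration turns the growth in $t$ into growth in $t-r$. The bootstrap assumption on the other factor of the nonlinearity more than compensates for that, and a single application of Theorem~\ref{linear} gives the final decay.

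In \cite{LT} this integration comes after a full cycle of improvements, consisting of the flat fundamental solution, a gain for derivatives, and a conversion of decay in $r$ into decay in $t$. The cycle is then repeated to remove a loss of $t^{C\epsilon}$. We go through it once, and two of its steps become much shorter.
\begin{itemize}
\item The gain for derivatives (Lemma~\ref{gain}) follows from the mean value theorem on an incoming ray. It replaces the localized $L^2$ estimates and the second order inequality of Klainerman--Sideris type \cite{KS} that are used in \cite{LT}.
\item Decay in $r$ becomes decay in $t$ when the local energy estimate is applied to a cutoff of the solution. This replaces \cite[Proposition 3.14]{MTT}.
\end{itemize}
We also need neither a conjugation of $\Box_K$ nor a dyadic decomposition in $t-r$.

The remaining ideas are known, although we prove everything in the form needed. The strategy of upgrading local energy decay by means of the scaling field and the flat fundamental solution is due to Metcalfe, Tataru and Tohaneanu \cite{MTT}; see also \cite{Looi}. The commutation argument is a variant of those in \cite{MTT,LMSTW}. The ghost weight is Alinhac's \cite{Al}, the comparison with a radial solution is John's \cite{J79}, and the integration along outgoing rays is Lindblad's \cite{L90}. The splitting of the nonlinearity and the top order energy argument follow \cite{LR2,LT}.

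Section~\ref{sec:kerr} contains the setup and the $L^2$ estimates. Sections~\ref{sec:weak} and~\ref{sec:der} contain three pointwise lemmas. We prove the linear estimate in Section~\ref{sec:linear} and Theorem~\ref{main} in Section~\ref{sec:boot}.

\section{The Kerr metric and local energy estimates}\label{sec:kerr}

\subsection{The Kerr metric}
We keep the coordinates of \cite{TT,LT} and record the properties that will be used. Let $r_-<r_+$ be the roots of $\Delta=r^2-2Mr+a^2$, and fix $r_e\in(r_-,r_+)$. We work in the region $\ts\ge0$, $r\ge r_e$, with coordinates $(\ts,r,\omega)$, $\omega\in\Sp^2$. In these coordinates the metric $g_K$ is smooth and independent of $\ts$, and for large $r$ they are the Boyer--Lindquist coordinates $(t,r,\theta,\varphi)$. The slices $\ts=\mathrm{const}$ are spacelike. So is the boundary $r=r_e$; waves only leave through it, and no boundary condition is imposed.

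The function $\rs(r)$ is smooth with positive derivative. It equals $r$ on a large bounded interval, and for large $r$ it equals the tortoise coordinate, so that $d\rs=(r^2+a^2)\Delta^{-1}dr$. Put $x=\rs\omega$, and let $\ang_i=\pa_i-\omega_i\pa_{\rs}$ be the angular part of $\pa_i=\pa/\pa x^i$.

For large $r$ set $h=\Delta/(r^2+a^2)^2$ and $\lambda=(r^2+a^2\cos^2\theta)h$. The Boyer--Lindquist expression for $\Box_K$ gives
\begin{equation}\label{BL}
\lambda\Box_K=-\pa_t^2+\pa_{\rs}^2+2rh\,\pa_{\rs}+h\Delta_\omega
+a^2h\sin^2\theta\,\pa_t^2-\frac{4aMr\,\pa_t\pa_\varphi+a^2\pa_\varphi^2}{(r^2+a^2)^2}.
\end{equation}
Since $\rs=r+O(\log r)$, we have
\begin{equation}\label{logs}
h-\rs^{-2}=O(\rs^{-3}\log\rs),\qquad 2rh-2\rs^{-1}=O(\rs^{-2}\log\rs),
\end{equation}
and each derivative in $\rs$ improves these bounds by a factor $\rs^{-1}$. The principal part of \eqref{BL} is
\begin{equation}\label{symbol}
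\lambda g_K^{-1}(dw,dw)=-(\pa_tw)^2+(\pa_{\rs}w)^2+h\rs^2|\ang w|^2+O(\rs^{-2})|\pa w|^2 .
\end{equation}
We extend $\lambda$ to a smooth positive function of $x$ on $\{r\ge r_e\}$, and write $\cL=\lambda\Box_K$.

By \eqref{symbol}, if $C$ is large then the level sets of $\ts-\rs-C/\rs$ are spacelike for large $\rs$. Finite speed of propagation therefore gives a constant $t_0$ such that every smooth solution of \eqref{model} with data supported in $\rs\le R_0$ vanishes for $\rs\ge\ts+t_0-1$. We take $t_0$ so large that \eqref{BL}--\eqref{symbol} hold, with $h\rs^2\approx1$, for $\rs\ge t_0/4$. \emph{From now on we write}
\[
t=\ts+t_0,\qquad r=\rs=|x|,\qquad u=t-r,\qquad \ell=\log(2t/u),
\]
and $\M_\tau=\{t_0\le t\le\tau,\ r\ge r_e\}$, where always $\tau\ge2t_0$.

A function on $\M_\tau$ is \emph{admissible} if it is smooth and vanishes for $u\le1$. All pointwise estimates are understood on $\{u\ge1\}$. There $t\approx\la\ts\ra$, $u\approx\la\ts-\rs\ra$ and $\ell\approx\Lambda$. Moreover, for every $\delta>0$,
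\begin{equation}\label{weights}
\frac{ru}{t}\approx\min(r,u)\gtrsim1,\qquad 1\lesssim\ell\lesssim(t/u)^\delta\lesssim r^\delta .
\end{equation}
Implicit constants may depend on the metric, $t_0$, the coefficients in \eqref{model} and the number of derivatives, but never on $\tau$.

\subsection{Vector fields and symbol classes}
Let $Z$ denote any of the fields
\[
\pa=\{\pa_t,\pa_i\},\qquad \Omega=\{x^i\pa_j-x^j\pa_i\},\qquad S=t\pa_t+r\pa_r,
\]
and let $\Gamma$ denote $\Omega$ or $S$. As in \cite{LT}, we set $w_\alpha=\pa^i\Omega^jS^kw$ and $|\alpha|=i+3j+3k$. We write $w_{\le k}$ for the collection of all $w_\alpha$ with $|\alpha|\le k$, and norms of such a collection are sums over its members. Reordering the fields changes $|w_{\le k}|$ only by a bounded factor. The same holds for our translation of $t$, which adds a multiple of $\pa_t$ to $S$.

We write $f\in S^Z(r^\mu)$ if $|Z^jf|\lesssim_j r^\mu$ for all $j$. The subclass $S(r^\mu)$ consists of the functions of $x$ alone with $|\pa^jf|\lesssim_j r^{\mu-j}$. For example, $\lambda^{\pm1}\in S(1)$. An expression such as $S^Z(1)\,\pa\phi\,\tpa\phi$ denotes a finite sum of products of the indicated type.

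Let $L=\pa_t+\pa_r$, $\B=\pa_t-\pa_r$ and $\tpa=\{L,\ang_i\}$. For the flat wave operator $\Box=-\pa_t^2+\sum\pa_i^2$ we have
\begin{equation}\label{flat}
L\B(rw)=\B L(rw)=r^{-1}\Delta_\omega w-r\Box w,\qquad |\Box w_\alpha|\lesssim|(\Box w)_{\le|\alpha|}|.
\end{equation}
The second relation holds because $\Box$ commutes with $\pa$ and $\Omega$, and $\Box S=(S+2)\Box$.

We measure a function and its gradient together by
\[
[w]_k=|w_{\le k}|+\frac{ru}{t}\,|\pa w_{\le k}|.
\]
The commutator $[Z,\tpa]$ is a constant linear combination of the fields $\tpa$, plus an element of $S(r^{-1})\pa$. Also $tL=S+u\pa_r$ and $r|\ang w|\lesssim|\Omega w|$. Hence
\begin{equation}\label{tangential}
|(\tpa w)_{\le k}|\lesssim|\tpa w_{\le k}|+r^{-1}|\pa w_{\le k}|\lesssim r^{-1}[w]_{k+3}.
\end{equation}

Every vector is a multiple of $\B$ plus a combination of the fields $\tpa$. An upper index $\B$ refers to the coefficient of $\B$ in this decomposition. The hypotheses on \eqref{model} are those of \cite{LT}:
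\begin{gather}
P^{\alpha\beta\gamma\delta}\in S^Z(1),\qquad P^{\B\B\gamma\delta}=P^{\alpha\beta\B\B}=0,\label{assP}\\
Q_{\mu\nu}[\pa\phi,\pa\phi]\in S^Z(1)\,\pa\phi\,\tpa\phi.\label{assQ}
\end{gather}
Write $\phi_{TU}=T^\mu U^\nu\phi_{\mu\nu}$. Let $\Pi\phi$ be the list of all $\phi_{TU}$ and $\phi_{UT}$ with $T\in\tpa$ and $U\in\tpa\cup\{\B\}$. The entries of the matrix $\Pi$ are smooth functions of $\omega$. If $\phi$ solves \eqref{model}, put
\[
F=\cL\phi,\qquad G=\Pi\pa\phi .
\]
By \eqref{assP}, the term $P[\pa_\mu\phi,\pa_\nu\phi]$ is quadratic in $G$. Its contraction with $T^\mu U^\nu$ is $P[T\phi,U\phi]$, which contains a tangential derivative. Thus
\begin{equation}\label{structure}
F\in S^Z(1)\,G\,G+S^Z(1)\,\pa\phi\,\tpa\phi,\qquad \Pi F\in S^Z(1)\,\pa\phi\,\tpa\phi .
\end{equation}
We shall prove the last bound in \eqref{mainbounds} both for $G$ and for $\pa(\Pi\phi)$. The two differ by $S(r^{-1})\phi$.

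Finally, let $\fR$ be the class of finite sums of operators $b\,\pa Y$ with $b\in S(r^{-15/8})$ and $Y\in\{1,\pa,\Omega\}$.

\begin{lemma}\label{operator}
We have $\cL=\Box+\cR$ with $\cR\in\fR$. Moreover,
\begin{gather}
|(\cR w)_{\le k}|\lesssim r^{-15/8}|\pa w_{\le k+3}|,\label{Rbound}\\
\cL\Gamma^lw\in\operatorname{span}(\Gamma^{\le l}\cL w)+\fR\,\Gamma^{\le l-1}w,\label{commG}\\
|\cL w_\alpha|\lesssim|(\cL w)_{\le|\alpha|}|+r^{-15/8}|\pa w_{\le|\alpha|}|.\label{commZ}
\end{gather}
\end{lemma}

\begin{proof}
For large $r$ the first claim follows from \eqref{BL} and \eqref{logs}, since $\Delta_\omega=\sum\Omega^2$ and $\Omega\in S(r)\pa$. For bounded $r$ it says only that $\cL-\Box$ has smooth stationary coefficients and no term of order zero. The bound \eqref{Rbound} is then immediate.

The class $\fR$ is preserved by commutation with $\Gamma$. Hence $\cL\Gamma\in(\Gamma+c)\cL+\fR$, with $c=0$ or $2$, and \eqref{commG} follows by induction.

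For \eqref{commZ} write $\cL\pa^i\Gamma^lw=\pa^i\cL\Gamma^lw+[\cR,\pa^i]\Gamma^lw$. The first term is covered by \eqref{commG}. In the second, $\cR\in S(r^{-7/8})\pa^2+S(r^{-15/8})\pa$, and at least one derivative falls on a coefficient.
\end{proof}

\subsection{Local energy estimates}
Let $A_R=\{R\le r\le2R\}$ for $R=2^jr_e$, $j\ge0$. On $\M_\tau$ define
\[
\|w\|_{LE}=\sup_RR^{-1/2}\|w\|_{L^2L^2(A_R)},\qquad
\|f\|_{LE^*}=\sum_RR^{1/2}\|f\|_{L^2L^2(A_R)},
\]
\[
\|w\|_{X_\tau}=\|\pa w\|_{L^\infty L^2}+\|r^{-1}w\|_{LE}+\|\pa w\|_{LE(r\ge4M)} .
\]
Mixed norms are taken first in $x$ and then in $t\in[t_0,\tau]$. The last term omits a bounded region containing the trapped set. That region is recovered at the cost of one derivative:
\begin{equation}\label{recover}
\|\pa w\|_{LE}\lesssim\|w_{\le1}\|_{X_\tau}.
\end{equation}

The following linear estimate is our only external input, and the only place where $|a|\ll M$ is used.

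\begin{theorem}[Tataru--Tohaneanu \cite{TT}]\label{TTthm}
Let $w$ be admissible in $\M_\tau$, and let $\Box_Kw=f_1+f_2$ with $f_1,f_2$ smooth. For every $j\ge0$,
\[
\|\pa^{\le j}w\|_{X_\tau}\lesssim\|\pa^{\le j}\pa w(t_0)\|_{L^2}+\|\pa^{\le j}f_1\|_{L^1L^2}
+\|\pa^{\le j}f_2\|_{LE^*}+\|\pa^{\le j+1}f_2\|_{L^2L^2(r\le4M)} .
\]
\end{theorem}

This is \cite[Theorems 4.1 and 4.5]{TT}, with the microlocal norms at the trapped set replaced by cruder ones. The solution norm used there dominates our $LE$ terms, and the source norm is dominated by our two terms in $f_2$. The version with $f_1$ is recorded in \cite[Section 2]{LMSTW}. These references take $\tau=\infty$. For finite $\tau$, extend the sources past $t=\tau$ by a higher order reflection.

We first add rotations and scaling.

\begin{lemma}\label{LEZ}
If $w$ is admissible in $\M_\tau$ and $\cL w=f_1+f_2$, then
\[
\|w_{\le k}\|_{X_\tau}\lesssim\|\pa w_{\le k}(t_0)\|_{L^2}+\|(f_1)_{\le k}\|_{L^1L^2}+\|(f_2)_{\le k+1}\|_{LE^*}.
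\]
\end{lemma}

\begin{proof}
Call the right side $D$. For $3l\le k$ let $j=k-3l$ and $I_l=\|\pa^{\le j}\Gamma^lw\|_{X_\tau}$, which is finite. We apply Theorem~\ref{TTthm} to $\Gamma^lw$. The factor $\lambda^{-1}$ is harmless, and we put the error $E\in\fR\,\Gamma^{\le l-1}w$ from \eqref{commG} into the second source. For dyadic $R\ge4M$,
\[
\|\pa^{\le j}E\|_{LE^*(r\ge R)}\lesssim R^{-7/8}\sum_Y\|\pa\pa^{\le j}Y\Gamma^{\le l-1}w\|_{LE(r\ge R)}\lesssim R^{-7/8}(I_0+\dots+I_l),
\]
with constants independent of $R$. For $r\le R$ we regard $E$ as a second order operator applied to $\Gamma^{\le l-1}w$. This gives
\[
\|\pa^{\le j+1}E\|_{L^2L^2(r\le R)}\le C_R\|r^{-1}\pa^{\le j+3}\Gamma^{\le l-1}w\|_{LE}\le C_R(I_0+\dots+I_{l-1}).
\]
Fix $R$ large enough to absorb $R^{-7/8}I_l$. Then $I_l\lesssim D+I_0+\dots+I_{l-1}$, and we conclude by induction on $l$.
\end{proof}

Near the cone, tangential derivatives obey a better estimate.

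\begin{lemma}\label{ghost}
If $w$ is admissible in $\M_\tau$, then
\[
\|u^{-1}\tpa w_{\le k}\|_{L^2L^2(r\ge t/2)}\lesssim\|\pa w_{\le k}\|_{L^\infty L^2}+\|(\cL w)_{\le k}\|_{L^1L^2}.
\]
\end{lemma}

\begin{proof}
Let $J=\pa_tw\,\nabla w-\frac12g_K(\nabla w,\nabla w)\pa_t$. Since $\pa_t$ is Killing, $\operatorname{div}J=\Box_Kw\,\pa_tw$. For $r\ge t/4$, \eqref{symbol} gives
\[
-2\lambda\,du(J)=(Lw)^2+hr^2|\ang w|^2+O(r^{-2})|\pa w|^2 .
\]
Let $\zeta=\zeta(r/t)\ge0$ be a smooth cutoff that vanishes for $r\le t/4$ and equals $1$ for $r\ge t/2$. On the support of $d\zeta$ we have $u^{-1}|d\zeta|\lesssim t^{-2}$. Thus
\[
\operatorname{div}\Big(\frac\zeta uJ\Big)=\frac{\zeta}{2\lambda u^2}\big((Lw)^2+hr^2|\ang w|^2\big)+\frac\zeta u\,\Box_Kw\,\pa_tw+O(t^{-2})|\pa w|^2 .
\]
Integrate over $\M_\tau$. The boundary terms and the last term contribute $O(\|\pa w\|_{L^\infty L^2}^2)$. This proves the case $k=0$, with $\cL w$ needed only for $r\ge t/4$. Now apply this case to $w_\alpha$. On $r\ge t/4$ the coefficient $r^{-15/8}$ in \eqref{commZ} is $O(t^{-15/8})$, which is integrable in time.
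\end{proof}

\section{Weak pointwise bounds from local energy}\label{sec:weak}

The norm $X_\tau$ controls $w$ pointwise through the Sobolev inequality; compare \cite[Lemma 3.8]{MTT}.

\begin{lemma}\label{sobolev}
If $w$ is admissible in $\M_\tau$, then
\[
|w_{\le k}|\lesssim t^{-1}u^{1/2}\|w_{\le k+10}\|_{X_\tau}\qquad\text{in }\M_\tau .
\]
\end{lemma}

\begin{proof}
It suffices to treat $k=0$. Integrate inward from the cone, and use the embedding $H^2(\Sp^2)\subset L^\infty$ and the Cauchy--Schwarz inequality:
\[
|w(t,r\omega)|\le\int_r^t|\pa_rw(t,\rho\omega)|\,d\rho\lesssim r^{-1}u^{1/2}\|\pa w_{\le6}(t)\|_{L^2}.
\]
This is enough if $r\ge t/2$ or $t\le2t_0$.

Otherwise $u\approx t$, and we set
\[
f(s,\rho,\omega)=w\big(st,(r_e+s(\rho-r_e))\omega\big),\qquad \tfrac12\le s\le1,\quad r\le\rho\le2r .
\]
The points involved lie in $\M_\tau$ and have radius in $[r/2,2r]$. The derivatives $s\pa_s$ and $\pa_\rho$ act on $w$ as $S-r_e\pa_r$ and $s\pa_r$. Apply the Sobolev inequality in $s$, $\rho$ and $\omega$ separately, and change variables:
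\begin{align*}
|w(t,x)|^2&\lesssim\frac1r\sum_{i,j\le1}\int_{1/2}^1\int_r^{2r}\int_{\Sp^2}|\Omega^{\le2}\pa_s^i(r\pa_\rho)^jf|^2\,d\omega\,d\rho\,ds\\
&\lesssim\frac1{tr^3}\int_{t/2}^t\int_{r/2\le|y|\le2r}\big(|w_{\le9}|^2+r^2|\pa w_{\le9}|^2\big)\,dy\,dt' .
\end{align*}
Here $y$ is restricted to $|y|\ge r_e$. By \eqref{recover}, the last line is $\lesssim t^{-1}\|w_{\le10}\|_{X_\tau}^2$.
\end{proof}

\section{Improved bounds for derivatives}\label{sec:der}

Both lemmas of this section come from \eqref{flat}, integrated along incoming rays in the first and along outgoing rays in the second.

Call a positive weight $A(t,r)$ \emph{slowly varying} if it changes by a bounded factor whenever $r$ and $u$ change by factors of at most $2$. Products of powers of $t$, $r$, $u$ and $\ell$ have this property. The first lemma says that a derivative gains the factor $t/(ru)$. It takes the place of \cite[Lemma 3.11]{MTT} and of its corollary in \cite{LT}.

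\begin{lemma}\label{gain}
Let $w$ be admissible and $A$ slowly varying. If
\[
|w_{\le k+9}|+\frac{r^2u}{t}|(\cL w)_{\le k+3}|\lesssim A\qquad\text{in }\M_\tau,
\]
then $[w]_k\lesssim A$ in $\M_\tau$.
\end{lemma}

\begin{proof}
We first prove a flat version: for slowly varying $B$,
\begin{equation}\label{flatgain}
|w_{\le j+6}|+\frac{r^2u}{t}|(\Box w)_{\le j}|\lesssim B\quad\Longrightarrow\quad[w]_j\lesssim B .
\end{equation}
By \eqref{flat} we may take $j=0$. We may also assume that $w$ is real and that $t\ge2t_0$, since $ru/t$ is bounded for $t\le2t_0$.

Let $\psi=rw$ and $d=\frac14\min(r,u)\approx ru/t$. Consider the incoming segment
\[
\{(t-s,(r+s)\omega):0\le s\le d\}\subset\M_\tau .
\]
It is an integral curve of $-\B$, and along it $t$, $r$, $u$ and $B$ are essentially constant. By \eqref{flat},
\[
|\B L\psi|\lesssim\Big(\frac1r+\frac t{ru}\Big)B\lesssim\frac Bd ,
\]
so $L\psi$ varies by $O(B)$ along the segment. By the mean value theorem, the segment contains a point where $|\B\psi|\lesssim rB/d\approx tB/u$. At that point the identity
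\begin{equation}\label{Sid}
2S\psi=(t+r)L\psi+u\B\psi
\end{equation}
and the bound $|S\psi|\lesssim rB$ give $|L\psi|\lesssim B$. Hence $|L\psi|\lesssim B$ at $(t,x)$ as well, and there \eqref{Sid} gives $|\B\psi|\lesssim tB/u$. Since
\[
r|\pa w|\lesssim|L\psi|+|\B\psi|+|w|+|\Omega w|,
\]
we obtain \eqref{flatgain}.

Now write $\Box=\cL-\cR$. By \eqref{Rbound},
\[
\frac{r^2u}{t}|(\cR w)_{\le j}|\lesssim\min\big(r^{1/8}|w_{\le j+4}|,\ r^{-7/8}[w]_{j+3}\big).
\]
The first bound and \eqref{flatgain} with $j=k+3$ give $[w]_{k+3}\lesssim r^{1/8}A$. The second bound and \eqref{flatgain} with $j=k$ then give $[w]_k\lesssim A$.
\end{proof}

The second lemma is a form of Lindblad's estimate \cite{L90}. We will apply it to the good components.

\begin{lemma}\label{transport}
Let $w$ be admissible, $b\in\R$ and $A=u^{-b}(u/t)^{1/4}$. Suppose that $[w]_6\lesssim A$ in $\M_\tau$, and that $t^2|\Box w|\lesssim A$ where $r\ge t/2$. Then $|\pa w|\lesssim r^{-1}u^{-b}$ in $\M_\tau$.
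\end{lemma}

\begin{proof}
Where $t\approx u$ we have $|w|+r|\pa w|\lesssim[w]_0\lesssim u^{-b}$. This covers the region $r\le t/2$.

If $r\ge t/2$, follow the outgoing ray through $(t,x)$ back to the time $s_0=\max(2u,t_0)\approx u$. There $|\B(rw)|\lesssim u^{-b}$, by the bound just stated. The ray stays in the region $r\ge t/2$, where $|L\B(rw)|\lesssim A/t$ by \eqref{flat}. Since $u$ is constant along it,
\[
|\B(rw)(t,x)|\lesssim u^{-b}+u^{-b}\int_{s_0}^t\Big(\frac us\Big)^{1/4}\frac{ds}s\lesssim u^{-b}.
\]
Finally $r|\pa w|\lesssim|\B(rw)|+|w|+r|\tpa w|$, and the last two terms are $\lesssim[w]_3$ by \eqref{tangential}.
\end{proof}

\section{Pointwise decay for the linear equation}\label{sec:linear}

We now combine the Minkowski fundamental solution with Lemmas~\ref{LEZ}, \ref{sobolev} and~\ref{gain}.

\begin{theorem}\label{linear}
Let $k\ge54$, and let $w$ be admissible in $\M_{t_1}$. If
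\[
\|\pa w_{\le k}(t_0)\|_{L^2}\le1,\qquad |(\cL w)_{\le k}|\le\frac1{r^2u^{5/4}}\quad\text{in }\M_{t_1},
\]
then $[w]_{k-54}\lesssim\ell/t$ in $\M_{t_1}$, with a constant independent of $t_1$.
\end{theorem}

\begin{proof}
The hypothesis gives $\frac{r^2u}{t}|(\cL w)_{\le k}|\le t^{-1}$. So whenever $A\gtrsim t^{-1}$ is slowly varying, Lemma~\ref{gain} upgrades a bound $|w_{\le j}|\lesssim A$, $9\le j\le k$, to $[w]_{j-9}\lesssim A$. Each of the three steps ends with this upgrade.

\smallskip
\emph{Step 1: a weak bound.} The $L^2_x$ norm of $r^{-2}u^{-5/4}$ over $\{u\ge1,\ r\ge r_e\}$ is $O(t^{-1})$. Hence Lemma~\ref{LEZ} gives $\|w_{\le k}\|_{X_\tau}\lesssim\log\tau$ for $\tau\le t_1$. Lemma~\ref{sobolev} with $\tau=\max(t,2t_0)$, followed by the upgrade, yields
\begin{equation}\label{step1}
[w]_{k-19}\lesssim t^{-7/8}u^{1/2}.
\end{equation}

\smallskip
\emph{Step 2: decay in $r$.} By \eqref{Rbound} and \eqref{step1},
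\[
|(\Box w)_{\le k-22}|\lesssim\frac1{r^2u^{5/4}}+\frac{(rt)^{1/8}}{r^3u^{1/2}}\lesssim H(t,r):=\frac{t}{r^3u^{5/4}} .
\]
Let $\chi=\chi_0(r/r_e)\chi_0(t/t_0)$, where $\chi_0$ is smooth, vanishes on $(-\infty,3/2]$ and equals $1$ on $[2,\infty)$. Let $|\alpha|\le k-22$. Where $r\le2r_e$ or $t\le2t_0$ we have $r\approx1$ and $u\approx t$, so \eqref{step1} gives
\[
|w_\alpha|+|\pa w_\alpha|\lesssim t^{-3/8}\lesssim\min(H,\ell/r)
\]
there. Thus $\chi w_\alpha$ extends by zero to $[0,t_1]\times\R^3$, has zero Cauchy data, and satisfies $|\Box(\chi w_\alpha)|\lesssim H\mathbf 1_{\{u\ge1,\,r\ge r_e\}}$.

The fundamental solution has a sign, so we may compare $\chi w_\alpha$ with the radial solution for this source:
\[
r|\chi w_\alpha|(t,x)\lesssim\int_0^t\int_{|r-(t-s)|}^{r+t-s}\rho\,H(s,\rho)\,\mathbf 1_{\{s-\rho\ge1,\,\rho\ge r_e\}}\,d\rho\,ds .
\]
In the variables $\rho$ and $q=s-\rho$, the right side is at most
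\[
\iint\Big(\frac1{\rho\,q^{5/4}}+\frac1{\rho^2q^{1/4}}\Big)\,dq\,d\rho
\quad\text{over}\quad 1\le q\le u,\quad \max\Big(r_e,\frac{u-q}2\Big)\le\rho\le t .
\]
Where $q\le u/2$ we have $\rho\ge u/4\ge q/2$, and this part of the integral is $\lesssim\int_{u/4}^t\rho^{-1}d\rho\lesssim\ell$. Where $q\ge u/2$, the variable $q$ ranges for fixed $\rho$ over an interval of length at most $\min(u,2\rho)$. This part is therefore $\lesssim u^{-1/4}\int_{r_e}^t\rho^{-1}d\rho\lesssim\ell$.

We conclude that $|w_{\le k-22}|\lesssim\ell/r$, and the upgrade gives
\begin{equation}\label{step2}
[w]_{k-31}\lesssim\ell/r .
\end{equation}

\smallskip
\emph{Step 3: decay in $t$.} We claim that $|w_{\le k-45}|\lesssim\ell/t$. By \eqref{step2}, only points with $t=\tau\ge2t_0$ and $r\le\tau/2$ need attention. Let $\beta=\beta_1(t/\tau)\beta_2(r/\tau)$ be a smooth cutoff that equals $1$ for $t\ge7\tau/8$, $r\le\tau/2$, and is supported in $t\ge3\tau/4$, $r\le5\tau/8$. Then $\beta w$ has zero data, and $t\approx u\approx\tau$ and $\ell\approx1$ on its support in $\M_\tau$.

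In $[\Box,\beta]w=(\Box\beta)w-2\pa_t\beta\,\pa_tw+2\pa_r\beta\,\pa_rw$ substitute $\pa_t=t^{-1}(S-r\pa_r)$, and note that $r\approx\tau$ on the support of $\pa_r\beta$. In $[\cR,\beta]$ at least one $\pa$ falls on $\beta$, because $\Omega\beta=0$. Hence, uniformly in $\tau$,
\[
[\Box,\beta]w\in\tau^{-2}S^Z(1)\{w,Sw,r\pa_rw\},\qquad
[\cR,\beta]w\in\tau^{-1}S^Z(r^{-15/8})\{w,\pa w,\Omega w\}.
\]
By \eqref{step2}, each function in braces is $O(1/r)$ on the support of $\beta$, together with its derivatives of weighted order at most $k-34$. So $f=(\cL(\beta w))_{\le k-34}$ is supported in $r\le\tau$ and satisfies
\[
r^2|f|\lesssim\tau^{-5/4}+r\tau^{-2}+r^{-7/8}\tau^{-1}.
\]
Summing over dyadic $R\le\tau$ gives
\[
\|f\|_{LE^*}\lesssim\tau^{1/2}\sum_{R\le\tau}R^2\sup_{[t_0,\tau]\times A_R}|f|\lesssim\tau^{-1/2}.
\]
Lemma~\ref{LEZ} now yields $\|(\beta w)_{\le k-35}\|_{X_\tau}\lesssim\tau^{-1/2}$. By Lemma~\ref{sobolev}, $|(\beta w)_{\le k-45}|\lesssim\tau^{-1}$ at $t=\tau$. This proves the claim, and the upgrade completes the proof.
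\end{proof}

\section{The bootstrap argument}\label{sec:boot}

Let $n=\lfloor N/2\rfloor+3$, so that $n\le N-85$. Let $\epsilon_1\in(0,1]$ be a small constant, fixed in Section~\ref{sec:energy}. Suppose that $\phi$ is a smooth solution in $\M_{t_1}$, $t_1\ge2t_0$, and that
\begin{equation}\label{boot}
[\phi]_n\le\frac{\epsilon_1\ell}{t},\qquad |G_{\le n}|\le\frac{\epsilon_1}{ru}.
\end{equation}
We will show that
\begin{equation}\label{goal}
[\phi]_{N-85}\lesssim\frac{\epsilon\ell}{t},\qquad |G_{\le N-85}|+|\pa(\Pi\phi)_{\le N-85}|\lesssim\frac{\epsilon}{ru},
\end{equation}
with constants independent of $\epsilon$ and $t_1$.

This implies Theorem~\ref{main}. Indeed, for small $\epsilon$ the local theory provides a smooth solution in $\M_{2t_0}$ with
\begin{equation}\label{local}
\sup_{t_0\le t\le2t_0}\|\pa\phi_{\le N}(t)\|_{L^2}\lesssim\epsilon,
\end{equation}
and this solution continues as long as $\pa\phi$ stays bounded. If $\epsilon_0\ll\epsilon_1$, then \eqref{boot} holds for $t_1=2t_0$, and \eqref{goal} improves \eqref{boot} by a factor $1/2$. By continuity the solution is global and \eqref{goal} holds everywhere, which gives \eqref{mainbounds}.

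By \eqref{boot} and \eqref{tangential},
\[
|\pa\phi_{\le n}|\le\frac{\epsilon_1\ell}{ru},\qquad |(\tpa\phi)_{\le n-3}|\lesssim\frac{\epsilon_1\ell}{rt}.
\]
When at most $N$ derivatives, counted with their weights, fall on a product, one factor receives at most $n-3$ of them. So for $k\le N$, \eqref{structure} gives
\begin{equation}\label{F}
|F_{\le k}|\lesssim\frac{\epsilon_1}{ru}|G_{\le k}|+\mathcal N_k,\qquad |(\Pi F)_{\le k}|\lesssim\mathcal N_k,
\end{equation}
where, using \eqref{tangential} for the inequality,
\begin{equation}\label{N}
\mathcal N_k:=\frac{\epsilon_1\ell}{ru}|(\tpa\phi)_{\le k}|+\frac{\epsilon_1\ell}{rt}|\pa\phi_{\le k}|\lesssim\frac{\ell}{r^2u}[\phi]_{k+3}.
\end{equation}

\subsection{The energy estimates}\label{sec:energy}
For $2t_0\le\tau\le t_1$ define, with both norms taken on $\M_\tau$,
\[
\cE(\tau)=\|\phi_{\le N}\|_{X_\tau}+\|u^{-1}\tpa\phi_{\le N}\|_{L^2L^2(r\ge t/2)} .
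\]
Lemmas~\ref{LEZ} and~\ref{ghost} give $\cE(\tau)\lesssim\epsilon+\|F_{\le N}\|_{L^1L^2}$.

In \eqref{F} we use $|G_{\le N}|\lesssim|\pa\phi_{\le N}|$ and the first inequality in \eqref{tangential}. By \eqref{weights}, the weights $\frac1{ru}$, $\frac\ell{rt}$ and $\frac\ell{r^2u}$ are $O(t^{-1})$. The weight $\frac\ell{ru}$ is $O(t^{-1})$ for $r\le t/2$ and $O(t^{-3/4}u^{-1})$ for $r\ge t/2$. Hence
\[
|F_{\le N}|\lesssim\epsilon_1t^{-1}|\pa\phi_{\le N}|+\epsilon_1t^{-3/4}\,\mathbf 1_{\{r\ge t/2\}}\,u^{-1}|\tpa\phi_{\le N}| .
\]
Since $t^{-3/4}$ is square integrable, this and \eqref{local} give
\[
\cE(\tau)\lesssim\epsilon+\epsilon_1\int_{2t_0}^\tau\cE(t)\,\frac{dt}t+\epsilon_1\cE(\tau),
\]
with a constant independent of $\epsilon_1$. For small $\epsilon_1$ the last term is absorbed, and Gronwall's inequality gives $\cE(\tau)\lesssim\epsilon\tau^{C\epsilon_1}$. We fix $\epsilon_1$ so small that
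\begin{equation}\label{energy}
\cE(\tau)\lesssim\epsilon\tau^{1/8}.
\end{equation}

\subsection{The decay estimates}
We first record what Lemma~\ref{transport} says about the good components. For $b\in\R$ and $k\le N$,
\begin{equation}\label{good}
[\phi]_{k+6}\lesssim\epsilon u^{-b}\Big(\frac ut\Big)^{1/2}
\quad\Longrightarrow\quad
|G_{\le k}|+|\pa(\Pi\phi)_{\le k}|\lesssim\frac{\epsilon}{ru^{b}} .
\end{equation}
To see this, let $w$ be a component of $(\Pi\phi)_{\le k}$. Then $[w]_6\lesssim[\phi]_{k+6}$. Since $\Pi$ depends only on $\omega$,
\[
\Box(\Pi\phi)=\Pi F-\Pi\cR\phi+r^{-2}[\Delta_\omega,\Pi]\phi,\qquad [\Delta_\omega,\Pi]\phi\in S(1)\,\Omega^{\le1}\phi .
\]
For $r\ge t/2$, the bounds \eqref{F}, \eqref{N} and \eqref{Rbound} therefore give
\[
t^2|\Box w|\lesssim\Big(\frac\ell u+\frac{t^{1/8}}u+1\Big)[\phi]_{k+3}\lesssim\Big(\frac tu\Big)^{1/8}[\phi]_{k+3}.
\]
So Lemma~\ref{transport} applies and bounds $\pa(\Pi\phi)_{\le k}$. The bound for $G$ follows because $G-\pa(\Pi\phi)\in S(r^{-1})\phi$. This proves \eqref{good}.

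We now prove \eqref{goal}. By \eqref{energy} and Lemma~\ref{sobolev}, $|\phi_{\le N-10}|\lesssim\epsilon t^{-7/8}u^{1/2}$. By \eqref{F},
\[
\frac{r^2u}{t}|F_{\le N-11}|\lesssim\ell\,|\pa\phi_{\le N-11}|\lesssim\epsilon t^{-3/4}u^{1/2}.
\]
Lemma~\ref{gain} then gives the weak bound
\begin{equation}\label{weak}
[\phi]_{N-19}\lesssim\epsilon t^{-3/4}u^{1/2}\le\epsilon u^{-1/4}\Big(\frac ut\Big)^{1/2}.
\end{equation}
By \eqref{good} with $b=1/4$, we get $|G_{\le N-25}|\lesssim\epsilon r^{-1}u^{-1/4}$, in which no growth in $t$ remains. Insert this and \eqref{weak} into \eqref{F} and \eqref{N}. Since $\ell\,(u/t)^{1/2}\lesssim1$,
\[
|F_{\le N-25}|\lesssim\frac{\epsilon}{r^2u^{5/4}} .
\]
Theorem~\ref{linear}, applied to each component of $\phi$, yields
\[
[\phi]_{N-79}\lesssim\frac{\epsilon\ell}t\lesssim\epsilon u^{-1}\Big(\frac ut\Big)^{1/2}.
\]
This contains the first bound in \eqref{goal}, and \eqref{good} with $b=1$ gives the second. The proof of Theorem~\ref{main} is complete. \qed

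\end{document}
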